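\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{conjecture}[theorem]{\textbf{Conjecture}}
\newtheorem{definition}{\textbf{Definition}}[section]
\newtheorem*{theorem*}{\textbf{Theorem}}
\newtheorem*{lemma*}{\textbf{Lemma}}

\begin{document}
\title{Coloring Random Graph Covers: Splittings and the Failure of the Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random cover, or random lift, of a fixed graph replaces each vertex by $n$ copies and each edge by a uniformly random perfect matching. Amit, Linial, and Matou\v{s}ek conjectured in 2002 that its chromatic number obeys a zero-one law: for every base graph, a single value is taken with probability tending to one.

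This paper disproves the conjecture. For all integers $k\geq 3$, $t\geq 2$, and $r\geq 1$, we construct connected regular graphs of arbitrarily large girth whose random covers have chromatic number $k$ with limiting probability exactly $(1-(\ln 2)/t)^r$, and $k+1$ with the remaining probability. The construction splits the variable occurrences of a small unsatisfiable formula. This leaves the Boolean function unchanged, but it makes the satisfiability of a random cover depend on the longest cycle of one random permutation.

No wider spread is possible, as the chromatic number of a random cover is always concentrated on two consecutive values. Together, these results determine the closure of the set of all its limit laws.
\end{abstract}

\begin{IEEEkeywords}
Graph covers, Random lifts, Chromatic number, Zero-one laws, Factor graphs, Satisfiability
\end{IEEEkeywords}

\section{Introduction}

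Random covers were introduced by Amit and Linial as a model of large random graphs with a prescribed local structure \cite{AL}. A cover of a graph $G$ looks like $G$ around every vertex, and the aim of the theory is to predict the global properties of a typical cover from $G$ alone. This has been achieved for connectivity \cite{AL}, perfect matchings \cite{LR}, and spectral expansion \cite{Puder}, among other properties.

Amit, Linial, and Matou\v{s}ek began the study of the chromatic number in this model \cite{ALM}. They conjectured that it, too, is determined by the base graph: for every $G$, almost all large covers of $G$ should have one and the same chromatic number.

The evidence to date has been positive. The conjecture holds for bipartite graphs and for graphs of maximum degree at most three (see \cite{NP}). Farzad and Theis proved it for $K_5$ with an edge removed and, more generally, for the join of a cycle and an independent set \cite{FT}. Nir and P\'erez-Gim\'enez confined the chromatic number to two explicit values when the base graph is complete, and they proved the conjecture for roughly half of all complete graphs \cite{NP}. To our knowledge, the general case has remained open.

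Covers have a separate history in coding and inference. There, solutions on a cover that do not come from solutions on the base graph are known as pseudo-codewords \cite{VK}. Ruozzi and Tatikonda developed this theory for general message-passing algorithms and combined it with \emph{splitting} \cite{RT}. Splitting a node of a factor graph into several copies preserves the optimization problem, but it changes the factor graph and hence its covers. The number of copies becomes a parameter that can be tuned.

Our counterexample to the conjecture involves a similar operation. Rather than tuning a splitting to make an algorithm converge, we tune it so that a random cover has a pseudo-codeword with a probability strictly between zero and one. The paper makes three contributions.
\begin{itemize}
\item We give a formula with three variables and five clauses whose random covers are satisfiable with limiting probability $1-(\ln 2)/t$, where $t$ is the splitting parameter.

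\item We show that, for every formula and every $k\geq 3$, satisfiability of its random covers can be expressed as $k$-colorability of the random covers of a simple graph. The conjecture therefore fails at every $k\geq 3$, even for connected regular base graphs of large girth (Theorem \ref{thm:main}).

\item We determine, up to closure, which distributions arise as limit laws of the chromatic number. They are the point masses at $1$ and $2$ and all distributions on two consecutive integers that are at least $3$ (Corollary \ref{cor:laws}).
\end{itemize}

Section \ref{sec:prev} fixes terminology and states the results that we quote. Section \ref{sec:split} analyzes the split formula, and Section \ref{sec:col} converts formulas into graphs. Section \ref{sec:laws} derives the counterexamples and the description of the limit laws. Section \ref{sec:conc} closes with open questions. Two longer arguments are given in the appendix.

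\section{Previous Work}
\label{sec:prev}

All graphs to be colored are finite, nonempty, and simple. We write $[n]=\{1,\ldots,n\}$ and $(n)_s=n(n-1)\cdots(n-s+1)$, and $\chi$ denotes the chromatic number. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$ with all other parameters fixed.

\subsection{Random Covers}

\begin{definition}
Let $G=(V,E)$ have its edges oriented arbitrarily, and let $\sigma_e$ be a permutation of $[n]$ for each $e\in E$. The associated \textbf{$n$-cover} of $G$ has vertex set $V\times[n]$ and joins $(u,i)$ to $(v,\sigma_e(i))$ for all $e=(u,v)$ and $i\in[n]$. The \textbf{random cover} $G_n$ is obtained by choosing the $\sigma_e$ independently and uniformly.
\end{definition}

The set $\{v\}\times[n]$ is the \emph{fiber} above $v$. A proper coloring of $G$ \emph{lifts} to a proper coloring of any cover by giving each fiber the color of its base vertex, so $\chi(G_n)\leq\chi(G)$. A cover may also have colorings that are not lifts, and these may use fewer colors.

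\begin{conjecture}[Amit, Linial, and Matou\v{s}ek \cite{ALM}]
\label{conj}
For every graph $G$, there is an integer $k_G$ such that $\chi(G_n)=k_G$ a.a.s.
\end{conjecture}

The adjacency matrix of a cover preserves the space of functions that are constant on fibers, as well as its orthogonal complement. The eigenvalues on the complement are called \emph{new}. We need two known facts about random covers.

\begin{theorem}[Puder \cite{Puder}]
\label{thm:puder}
If $G$ is connected and $D$-regular with $D\geq 3$, then a.a.s.\ every new eigenvalue of $G_n$ has absolute value less than $2\sqrt{D-1}+0.84$.
\end{theorem}

\begin{theorem}[Greenhill, Janson, and Ruci\'nski \cite{GJR}]
\label{thm:girth}
For a connected graph $G$ and fixed $g$, the numbers of cycles of lengths $3,\ldots,g$ in $G_n$ converge jointly to independent Poisson variables. In particular, the probability that $G_n$ has girth at least $g$ tends to a positive limit.
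\end{theorem}

\subsection{Formulas and Factor Graphs}

A \emph{formula} is a conjunction of finitely many clauses. A \emph{clause} is the disjunction of a nonempty finite sequence of literals, and its \emph{width} is the length of this sequence. A variable may occur several times in one clause. The factor graph has a node for each variable, a node for each clause, and one edge for each occurrence. Covering the factor graph produces a new formula.

\begin{definition}
The \textbf{random cover} $\Phi_n$ of a formula $\Phi$ has variables $x_1,\ldots,x_n$ for each variable $x$ of $\Phi$. Each occurrence in $\Phi$ receives its own independent uniform permutation $\sigma$ of $[n]$. Each clause has $n$ copies, and in the $j$th copy an occurrence of $x$ with permutation $\sigma$ is replaced by $x_{\sigma(j)}$, with the same sign.
\end{definition}

For example, the clauses $(x)$ and $(x\vee x)$ define the same Boolean function. A cover of the first forces every $x_i$ to be true. A cover of the second consists of clauses $x_{\sigma(j)}\vee x_{\sigma'(j)}$, and it typically allows almost half of the $x_i$ to be false. By analogy with the node splittings of \cite{RT}, we refer to the repetition of an occurrence as \emph{splitting} it. We write $\ell^{(t)}$ for the disjunction of $t$ occurrences of the literal $\ell$.

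\section{The Split Formula}
\label{sec:split}

This section shows that the zero-one law fails for satisfiability. Start from the contradiction
\[(x\vee y)\wedge(x\vee\neg y)\wedge(\neg x\vee z)\wedge(\neg x\vee\neg z).\]
Split each occurrence of $x$ into $t$ occurrences, split each occurrence of $y$ and $z$ into two, and add a tautology. The result is the formula $\Phi^t=\alpha_0\wedge\cdots\wedge\alpha_4$, where
\begin{align*}
\alpha_0&=\neg x\vee x,\\
\alpha_1&=x^{(t)}\vee y\vee y, & \alpha_2&=x^{(t)}\vee\neg y\vee\neg y,\\
\alpha_3&=(\neg x)^{(t)}\vee z\vee z, & \alpha_4&=(\neg x)^{(t)}\vee\neg z\vee\neg z.
\end{align*}
The formula is still a contradiction, but its covers need not be. On a cover, $\alpha_0$ forces $x$ to be constant along the cycles of a permutation. The pair $\alpha_1,\alpha_2$ tests that $x$ is not false too often, and the pair $\alpha_3,\alpha_4$ tests that it is not true too often.

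\subsection{A Threshold Test}

Both tests reduce to the formula $\Psi=(y\vee y)\wedge(\neg y\vee\neg y)$. For fixed sets $R,S\subseteq[n]$, let $\Psi_n(R,S)$ be obtained from $\Psi_n$ by keeping the copies $j\in R$ of the first clause and the copies $j\in S$ of the second.

\begin{lemma}
\label{lem:test}
Fix $p\in(0,1)$. The following hold uniformly in $R$ and $S$.
\begin{enumerate}
\item If $p<1/2$ and $|R|,|S|\leq pn$, then $\Psi_n(R,S)$ is a.a.s.\ satisfiable.
\item If $p>1/2$ and $|R|,|S|\geq pn$, then $\Psi_n(R,S)$ is a.a.s.\ unsatisfiable.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:test}.
\end{IEEEproof}

Lemma \ref{lem:test} is a version, for this model, of the random 2-SAT threshold of Chv\'atal and Reed \cite{CR} and Goerdt \cite{Go}; see also \cite{CFS} for formulas with prescribed literal degrees. Its proof follows the standard approach to such thresholds.

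\subsection{The Limiting Probability}

\begin{theorem}
\label{thm:formula}
For every integer $t\geq 2$,
\begin{align}
\lim_{n\to\infty}\Pr[\Phi^t_n\text{ is satisfiable}]=1-\frac{\ln 2}{t}.
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $\theta=2^{-1/t}$, so that $2/3<\theta<1$. Fix $\epsilon>0$ with $2/3<\theta-\epsilon$ and $\theta+\epsilon<1$.

The copies of $\alpha_0$ are the implications $x_i\Rightarrow x_{\pi(i)}$, $i\in[n]$, for a uniform permutation $\pi$. They all hold if and only if $X=\{i:x_i\text{ is true}\}$ is a union of cycles of $\pi$. Condition on $\pi$, and let $L$ be the length of its longest cycle.

Let $C\subseteq[n]$ be a set depending only on $\pi$. For $a\in\{1,2,3,4\}$, let $J_a(C)$ be the set of $j$ such that, in the $j$th copy of $\alpha_a$, all $t$ occurrences of $x$ have their index in $C$. This is the intersection of $t$ independent uniform subsets of $[n]$ of size $|C|$. Its size has mean $n(|C|/n)^t$. The events $j\in J_a(C)$ have nonpositive pairwise covariances, so the variance is at most $n$. By Chebyshev's inequality, a.a.s.\ and uniformly in $\pi$,
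\begin{align}
\big||J_a(C)|-n(|C|/n)^t\big|\leq n^{2/3}.\label{eq:J}
\end{align}
The sets $J_a(C)$ are independent of the permutations attached to the occurrences of $y$ and $z$. We may therefore condition on these sets and apply Lemma \ref{lem:test}.

Suppose first that $L\geq(\theta+\epsilon)n$, and let $C$ be the longest cycle. As $(\theta+\epsilon)^t>1/2$, the lemma and \eqref{eq:J} show that a.a.s.\ the formula $\Psi_n(J_1(C),J_2(C))$ in $y$ and the formula $\Psi_n(J_3(C),J_4(C))$ in $z$ are both unsatisfiable. In a satisfying assignment of $\Phi^t_n$, the variable $x$ would be constant on $C$. If it were false there, then $y$ would satisfy the first formula. If it were true, then $z$ would satisfy the second. So $\Phi^t_n$ is a.a.s.\ unsatisfiable.

Suppose next that $L\leq(\theta-\epsilon)n$. If $L\geq n/3$, let $X$ be a longest cycle. Otherwise, build $X$ by adding cycles until its size first reaches $n/3$, at which point $|X|<2n/3$. In both cases, $X$ and its complement $X^c$ have size at most $(\theta-\epsilon)n$. Set $x$ to be true exactly on $X$. The clauses that remain to be satisfied form $\Psi_n(J_1(X^c),J_2(X^c))$ in $y$ and $\Psi_n(J_3(X),J_4(X))$ in $z$. As $(\theta-\epsilon)^t<1/2$, both are a.a.s.\ satisfiable, and hence so is $\Phi^t_n$.

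Finally, for $m>n/2$ there is at most one cycle of length $m$, which gives
\[\Pr[L=m]=\binom{n}{m}\frac{(m-1)!\,(n-m)!}{n!}=\frac1m.\]
Thus $\Pr[L\leq\beta n]\to 1+\ln\beta$ for $1/2<\beta<1$. Every limit point of the probability of satisfiability lies between $1+\ln(\theta-\epsilon)$ and $1+\ln(\theta+\epsilon)$. Letting $\epsilon\to 0$ gives $1+\ln\theta=1-(\ln 2)/t$.
\end{IEEEproof}

In the language of \cite{RT}, the fraction of true copies of $x$ is a marginal in the MAP linear program, whose rational feasible points correspond to assignments on \emph{some} cover. The proof shows what changes when the cover is random. Only a random set of marginals remains available, namely the normalized sums of cycle lengths of $\pi$, and this set stays random in the limit.

\section{From Formulas to Colorings}
\label{sec:col}

We now carry Theorem \ref{thm:formula} over to graph coloring. The classical reduction from satisfiability \cite{GJS} uses a triangle to name the colors and a gadget containing triangles for each clause. Neither survives in a random cover, where almost all short cycles are unwound. We replace the first by a split clique and the second by a tree. Throughout, $k\geq 3$ and the colors are $0,\ldots,k-1$.

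\subsection{A Rigid Palette}

Split each vertex of $K_k$ into $M=20k^4$ copies. The result is the complete $k$-partite graph $P$ with parts numbered $0,\ldots,k-1$. It is regular of degree $D=(k-1)M$, and
\[2\sqrt{D-1}+0.84\leq\lambda,\quad\text{where }\lambda=3\sqrt{kM}.\]
This splitting removes all pseudo-codewords from covers that expand well. The argument is of the kind used for planted colorings, as in \cite{AK}.

\begin{lemma}
\label{lem:palette}
Let $H$ be an $N$-cover of $P$ whose new eigenvalues have absolute value at most $\lambda$. Let $W_i$ be the set of vertices above part $i$. Then, up to renaming the colors, the only proper $k$-coloring of $H$ is the one that gives color $i$ to all of $W_i$.
\end{lemma}
\begin{IEEEproof}
Let $A$ be the adjacency matrix of $H$. Let $A_0$ have entry $1/N$ for pairs of vertices in different sets $W_i$ and entry $0$ otherwise. The two matrices agree on functions that are constant on fibers, and $A_0$ vanishes on the orthogonal complement. Hence $\|A-A_0\|\leq\lambda$. If $S\subseteq W_i$ and $T\subseteq W_j$, with $i\neq j$, have no edge between them, then $|S||T|/N\leq\lambda\sqrt{|S||T|}$, or
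\begin{align}
|S||T|\leq 9kMN^2.\label{eq:mix}
\end{align}

Fix a proper $k$-coloring. A most frequent color $c_i$ in $W_i$ appears there at least $MN/k$ times. By \eqref{eq:mix}, it appears at most $9k^2N$ times in every other $W_j$. Since $9k^2<M/k$, the colors $c_i$ are distinct, and we rename them so that $c_i=i$.

Let $B$ be the set of vertices that lie in some $W_j$ and do not have color $j$. Then $|B|\leq 9k^4N$. A vertex of $W_j$ with color $i\neq j$ has $M$ neighbors in $W_i$, and all of them belong to $B$. Therefore,
\[M|B|\leq\mathbf{1}_B^TA\mathbf{1}_B\leq\frac{|B|^2}{N}+\lambda|B|.\]
If $B$ were nonempty, this would give $20k^4\leq 9k^4+3\sqrt{20}\,k^{5/2}$, which is false for $k\geq 3$.
\end{IEEEproof}

\subsection{Tree Gadgets}

A rigid palette lets us give each vertex a \emph{list} of permitted colors, by joining it to the palette once for each forbidden color. A variable is represented by a vertex with list $\{0,1\}$, where $1$ means true.

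\begin{definition}
Fix $g\geq 3$, and consider a clause of width $w\leq 3$ with positions numbered $0,\ldots,w-1$. Its \textbf{gadget} has a center with list $\{0,\ldots,w-1\}$ and one \textbf{arm} for each position $c$. Let $f\in\{0,1\}$ be the value that makes the literal in position $c$ false. The arm is a path of new vertices leading from the variable of this literal to the center. Read in that direction, it consists of $2g+1$ vertices with list $\{f,2\}$, followed, if $c\neq 2$, by one vertex with list $\{2,c\}$.
\end{definition}

The variable vertices are not counted as part of the gadget. The gadget is therefore a tree, even if a variable is repeated in the clause.

\begin{lemma}
\label{lem:gadget}
An assignment of $0$ or $1$ to the variables at the ends of the arms extends to a proper list coloring of the gadget if and only if it satisfies the clause.
\end{lemma}
\begin{IEEEproof}
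If the literal in position $c$ is false, then its arm has exactly one coloring. The colors begin $2,f,2,\ldots,f,2$, and the last vertex of the arm has color $c$. Such an arm is compatible with every color of the center except $c$.

If the literal is true, then the color of its variable is not in $\{f,2\}$. The arm can then be colored greedily, starting next to the center, whatever the color of the center. So the center can take color $c$ exactly when the literal in position $c$ is true.
\end{IEEEproof}

\subsection{Regular Base Graphs}

Degrees can be equalized without affecting the colorability of any cover.

\begin{lemma}
\label{lem:pad}
Let $G'$ be a connected graph of girth at least $g$, and let $d\geq 3$ exceed its maximum degree. Then $G'$ is contained in a connected $d$-regular graph $G$ of girth at least $g$ with the following property. For every cover $H$ of $G$ and every $q\geq 3$, each proper $q$-coloring of the part of $H$ above $G'$ extends to $H$.
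\end{lemma}
\begin{IEEEproof}
We may assume that $\sum_v(d-\deg v)$ is even. If it is odd, then $d$ is odd, and attaching one leaf changes the parity. Colorings always extend to the copies of a leaf.

Let $F$ be a connected $d$-regular bipartite graph of girth at least $g$, such as a component of a cover of $K_{d,d}$ supplied by Theorem \ref{thm:girth}. Let $ab$ be an edge on a cycle of $F$. List each vertex $v$ of $G'$ exactly $d-\deg v$ times, and pair up the entries. For each pair $u,v$, possibly with $u=v$, add a new copy of $F-ab$ and the edges $ua$ and $vb$. The resulting graph $G$ is simple, connected, and $d$-regular. A cycle through $ua$ or $vb$ contains a path from $a$ to $b$ in $F-ab$, so the girth is at least $g$.

To extend a coloring, consider one copy of $F-ab$. Give color $0$ to all vertices above the side containing $a$, other than those above $a$ itself. Give color $1$ to all vertices above the side containing $b$, other than those above $b$. The vertices above $a$ and $b$ are pairwise nonadjacent, and each sees at most two colors. Each therefore has a color available.
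\end{IEEEproof}

\subsection{The Reduction}

\begin{theorem}
\label{thm:transfer}
For every formula $\Phi$ and every $k\geq 3$, there is a $d_0$ with the following property. For all $d\geq d_0$ and $g\geq 3$, there is a connected $d$-regular graph $G$ of girth at least $g$ such that $\chi(G_n)\in\{k,k+1\}$ a.a.s.\ and
\[\Pr[\chi(G_n)=k]-\Pr[\Phi_n\text{ is satisfiable}]\to 0.\]
\end{theorem}
\begin{IEEEproof}
We first reduce to width at most three. Replace a wider clause $\ell_1\vee\cdots\vee\ell_w$ by
\[(\ell_1\vee\ell_2\vee u)\wedge(\neg u\vee\ell_3\vee\cdots\vee\ell_w),\]
where $u$ is a new variable. In a cover, each copy of $u$ links one copy of the first clause to one copy of the second. Eliminating it yields one copy of the original clause. Given the two permutations attached to $u$, the resulting permutations of $\ell_1,\ldots,\ell_w$ are independent and uniform. The probability of satisfiability is thus unchanged, and we repeat until no wide clause remains.

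\emph{Construction.} Take one vertex for each variable and one gadget for each clause. By Theorems \ref{thm:puder} and \ref{thm:girth}, there are arbitrarily large covers $Q$ of $P$ that have girth at least $g$ and whose new eigenvalues have absolute value at most $\lambda$. Such a $Q$ is connected because $\lambda<D$. For each variable or gadget vertex $v$ and each color $i$ outside its list, join $v$ to a vertex of $Q$ above part $i$. Taking $Q$ large enough, we can choose all of these endpoints at pairwise distance at least $g$ in $Q$. Call the resulting graph $G'$.

The graph $G'$ is simple and connected, and its maximum degree is bounded in terms of $\Phi$ and $k$ alone. A cycle either lies in $Q$, contains a path in $Q$ between two of the chosen endpoints, or contains a whole arm. So the girth is at least $g$. Let $G$ be obtained from $G'$ by Lemma \ref{lem:pad}. For $q\geq 3$, the cover $G_n$ is $q$-colorable if and only if its part $G'_n$ above $G'$ is.

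\emph{The palette.} The part $Q_n$ above $Q$ is also a cover of $P$. Its new eigenvalues relative to $P$ are those of $Q$ relative to $P$, together with those of $Q_n$ relative to $Q$. By Theorem \ref{thm:puder} applied to $Q$, the hypothesis of Lemma \ref{lem:palette} holds for $Q_n$ a.a.s. On this event, $\chi(G_n)\geq k$. Moreover, $G'_n$ is $k$-colorable if and only if the vertices above the variables and gadgets have a proper coloring from the lists of their base vertices.

\emph{The clauses.} A gadget is a tree, so the part of $G'_n$ above it consists of $n$ disjoint copies of the gadget. Number them by their centers, and condition on the permutations inside all gadgets. Each arm is joined to its variable by its own edge of $G'$. The maps that send $j$ to the index of the variable attached to a given arm of the $j$th copy are therefore independent uniform permutations. They define a formula distributed as $\Phi_n$. By Lemma \ref{lem:gadget}, the list coloring exists if and only if this formula is satisfiable.

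\emph{The upper bound.} Color $Q$ by parts, give a new color to all variable vertices, and color each gadget greedily from its center using the lists. This is a proper $(k+1)$-coloring of $G'$. It lifts to $G'_n$ and extends to $G_n$.
\end{IEEEproof}

\section{One Value Versus Two}
\label{sec:laws}

Combining the last two sections gives our main result.

\begin{theorem}
\label{thm:main}
Let $k\geq 3$, $t\geq 2$, and $r\geq 1$ be integers. For every sufficiently large $d$ and every $g$, there is a connected $d$-regular simple graph $G$ of girth at least $g$ such that
\begin{align}
\lim_{n\to\infty}\Pr[\chi(G_n)=k]&=\Big(1-\frac{\ln 2}{t}\Big)^r,\\
\lim_{n\to\infty}\Pr[\chi(G_n)=k+1]&=1-\Big(1-\frac{\ln 2}{t}\Big)^r.
\end{align}
In particular, Conjecture \ref{conj} is false.
\end{theorem}
\begin{IEEEproof}
Let $\Phi$ be the conjunction of $r$ copies of $\Phi^t$ on disjoint sets of variables. Their random covers are independent. By Theorem \ref{thm:formula}, $\Phi_n$ is satisfiable with limiting probability $(1-(\ln 2)/t)^r$. Now apply Theorem \ref{thm:transfer}.
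\end{IEEEproof}

For instance, $k=3$, $t=2$, and $r=1$ give a graph whose large covers have chromatic number three in about $65.3\%$ of cases and four in about $34.7\%$. The limits hold along all $n$. The conjecture therefore cannot be repaired by letting $k_G$ depend on $n$ or by passing to a subsequence.

It is natural to ask whether a more elaborate construction could spread the chromatic number over three values. It cannot. The concentration argument that Shamir and Spencer \cite{SS} and \L{}uczak \cite{Lu} gave for binomial random graphs carries over to covers.

\begin{theorem}
\label{thm:two}
If $G$ is not bipartite, then there are integers $k(n)\geq 3$ such that $\chi(G_n)\in\{k(n),k(n)+1\}$ a.a.s.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:two}.
\end{IEEEproof}

Call a distribution on the positive integers a \emph{limit law} if, for some graph $G$, it is the limit of the distribution of $\chi(G_n)$ along a subsequence.

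\begin{corollary}
\label{cor:laws}
The closure, in total variation, of the set of limit laws consists of the point masses at $1$ and $2$ and all distributions supported on a set $\{k,k+1\}$ with $k\geq 3$. The closure is the same if only connected regular base graphs and limits along all $n$ are allowed.
\end{corollary}
\begin{IEEEproof}
If $G$ is bipartite, then $\chi(G_n)=\chi(G)\in\{1,2\}$, and $K_1$ and $K_2$ give the two point masses. For any other $G$, the values $\chi(G_n)$ are bounded, so Theorem \ref{thm:two} shows that each limit law is supported on some $\{k,k+1\}$ with $k\geq 3$. The set of distributions in the statement is closed, which proves one inclusion.

For the other, the powers $(1-(\ln 2)/t)^r$, $r\geq 0$, decrease from one to zero in steps of at most $(\ln 2)/t$. The probabilities in Theorem \ref{thm:main} are therefore dense in $[0,1]$.
\end{IEEEproof}

\section{Conclusion}
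\label{sec:conc}

The chromatic number of a random cover is not determined by the base graph. By splitting the occurrences of a variable, we turned the length of one long cycle into a condition for satisfiability. By splitting the vertices of a clique, we turned that condition into one for colorability. The resulting limit laws are explicit, and they are dense among those that two-point concentration allows.

Our base graphs are large, and the construction does not address particular small graphs such as $K_5$. We also leave open whether the distribution of $\chi(G_n)$ converges for every $G$, and whether $k(n)$ in Theorem \ref{thm:two} can always be chosen independently of $n$.

\appendices
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:test}}
\label{app:test}

\begin{lemma*}
Fix $p\in(0,1)$. Uniformly in $R$ and $S$, the formula $\Psi_n(R,S)$ is a.a.s.\ satisfiable if $p<1/2$ and $|R|,|S|\leq pn$, and it is a.a.s.\ unsatisfiable if $p>1/2$ and $|R|,|S|\geq pn$.
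\end{lemma*}
\begin{IEEEproof}
Give each of the $2n$ literals a left \emph{slot} and a right slot. A clause $\ell\vee\ell'$ matches the left slot of $\ell$ to the right slot of $\ell'$. The positive clauses form a uniform matching with $|R|$ edges between the left and right slots of the positive literals. The negative clauses form an independent matching of the same kind with $|S|$ edges.

Call the two slots of $\neg\ell$ the \emph{exits} of $\ell$. Write $\ell\Rightarrow\ell'$ if an exit of $\ell$ is matched to a slot of $\ell'$. A variable is \emph{contradictory} if each of its two literals leads to the other by a path of implications. The formula is unsatisfiable if and only if some variable is contradictory \cite{APT}.

\emph{The case $p<1/2$.} We count a variant of the bicycles of \cite{CR}. Suppose that the formula is unsatisfiable. Among all paths from a literal of a contradictory variable to its negation, choose a shortest one,
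\[w_0\Rightarrow w_1\Rightarrow\cdots\Rightarrow w_m=\neg w_0.\]
The variables of $w_1,\ldots,w_m$ are distinct. A repeated literal would allow a shortcut. Two complementary literals would belong to a contradictory variable, because the path lies on a closed walk, and they would give a shorter path.

Continue from $w_m$ along a path to $\neg w_m$, and stop just before a variable is first repeated in the list $w_1,w_2,\ldots$. We obtain literals $w_1,\ldots,w_s$ on distinct variables, with $s\geq m$, and an implication $w_s\Rightarrow v$ to a literal $v$ on one of these variables. The formula thus contains the clauses
\begin{align}
w_m\vee w_1,\quad\neg w_j\vee w_{j+1}\ \ (1\leq j<s),\quad\neg w_s\vee v,\label{eq:bicycle}
\end{align}
up to the order of the literals. These $s+1$ clauses are distinct: the first contains no $\neg w_j$, only the last contains $\neg w_s$, and the middle ones differ from each other. Both signs of clause occur, because both $w_1$ and $\neg w_1$ appear.

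Signs alternate along implications, so there are at most $2(n)_s$ choices for $w_1,\ldots,w_s$. The pair of slots can be chosen in two ways for each middle clause, and in at most $2s$ ways for each of the two end clauses. This gives at most $4s^22^s(n)_s$ configurations. A configuration with $a\geq 1$ positive and $b\geq 1$ negative clauses, where $a+b=s+1$, is present with probability at most
\[\frac{(|R|)_a}{(n)_a^2}\cdot\frac{(|S|)_b}{(n)_b^2}\leq\frac{p^{s+1}}{(n)_a(n)_b}\leq\frac{p^{s+1}}{n\,(n)_s}.\]
The last step uses $(n)_b\geq n\,(n-a)_{b-1}$. The probability of unsatisfiability is therefore at most
\[\frac4n\sum_{s\geq 1}s^2(2p)^s=O(1/n).\]

\emph{The case $p>1/2$.} Fix $q$ with $1/2<q<p$, and let $T=\lfloor n^{2/3}\rfloor$. To \emph{open} a slot is to reveal whether it is matched and, if so, to which slot. The partner then also counts as opened. A variable is \emph{fresh} if none of its slots has been opened or is currently being opened.

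Given everything revealed so far, the rest of each matching is uniform on the unopened slots, with the remaining number of edges. We will perform fewer than $n^{3/4}$ openings in total. For large $n$, every opening consequently has the following properties, conditionally on the past.
\begin{enumerate}
\item[(a)] With probability at least $q$, the slot is matched to a slot of a variable that was fresh.
\item[(b)] It is matched to any specified unopened slot of the same sign on the other side with probability between $q/n$ and $2/n$.
\end{enumerate}

Let $\ell$ be a literal whose exits are unopened. A \emph{run} from $\ell$ keeps a first-in, first-out queue, which initially holds the two exits of $\ell$. In each step, it removes the first slot and opens it. If the partner is a slot of a literal $\ell'$ whose variable was fresh, then the two exits of $\ell'$ are appended. Every slot that enters the queue is an exit of a literal implied by $\ell$. So, if the partner is itself in the queue, then $\ell$ implies that both literals of a clause are false. In that case the run stops, and we say that it \emph{refutes} $\ell$. Until this happens, all slots in the queue are unopened. We perform $T$ steps, unless $\ell$ is refuted or the queue empties first.

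By (a), until the run stops, the length of the queue dominates a walk that starts at $2$ and moves by $+1$ with probability $q$ and by $-1$ otherwise. Since $q>1/2$, there is a constant $c>0$ such that, for large $n$, with probability at least $c$ this walk stays positive and exceeds $(q-1/2)T$ at time $T$.

Suppose that this occurs and that $\ell$ has not been refuted. At most one literal has exactly one exit in the queue. Hence there is a set $W$ of literals of the same sign, with $(q-1/2)T/5\leq|W|\leq T$, that have both exits in the queue. Complete the run by opening their left exits one at a time, stopping if one is matched to a right exit of a literal in $W$. Such a match refutes $\ell$. Until it occurs, all of these right exits remain unopened. By (b), the probability that it never occurs is at most
\[(1-q|W|/n)^{|W|}=o(1).\]
A run therefore makes at most $2T$ openings and refutes $\ell$ with conditional probability at least $c-o(1)$.

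A \emph{trial} chooses a fresh variable $y_i$ and performs a run from $y_i$. During this run, the exits of $\neg y_i$ can be opened only as partners, which by (b) has probability $O(T/n)$. If they remain unopened, the trial also performs a run from $\neg y_i$. For large $n$, both literals are refuted with probability at least $c^2/2$, whatever happened in earlier trials. In that event, the formula is unsatisfiable.

Perform $\lceil\ln n\rceil$ trials. They use $O(n^{2/3}\ln n)$ openings, which is within the allowance, and the probability that all of them fail tends to zero.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:two}}
\label{app:two}

\begin{theorem*}
If $G$ is not bipartite, then there are integers $k(n)\geq 3$ such that $\chi(G_n)\in\{k(n),k(n)+1\}$ a.a.s.
\end{theorem*}
\begin{IEEEproof}
Let $G$ have $h$ vertices and $m$ edges. The part of $G_n$ above an odd cycle is bipartite only if a uniform permutation has all of its cycles even. This has probability $0$ for odd $n$ and $\binom{n}{n/2}2^{-n}$ for even $n$. So $\chi(G_n)\geq 3$ a.a.s. For $n\geq 3$, let $k=k(n)$ be the least integer $k\geq 3$ with $\Pr[\chi(G_n)\leq k]\geq 1/\ln n$. Then $\chi(G_n)\geq k$ a.a.s., and it remains to find a $(k+1)$-coloring.

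Let $Y$ be the least number of vertices whose deletion makes $G_n$ $k$-colorable. Exchanging two values of one permutation only alters edges incident to two given vertices, so it changes $Y$ by at most two. Revealing the $mn$ values of the permutations one at a time therefore gives a martingale with increments bounded by two. By Azuma's inequality,
\[\Pr\big[|Y-\mathbb{E}Y|\geq n^{2/3}\big]\leq 2\exp\big(-n^{1/3}/(8m)\big).\]
Since $\Pr[Y=0]\geq 1/\ln n$, we have $\mathbb{E}Y\leq n^{2/3}$ for large $n$. Hence $Y\leq 2n^{2/3}$ a.a.s.

Next, we claim that a.a.s.\ every set of $s$ vertices, with $1\leq s\leq n^{3/4}$, spans fewer than $5s/4$ edges. Let $b=\lceil 5s/4\rceil$. For large $n$, any $b$ specified pairs are all edges with probability at most $(2/n)^b$. The probability that the claim fails for a given $s$ is thus at most
\begin{align*}
\binom{hn}{s}\binom{\binom{s}{2}}{b}\Big(\frac2n\Big)^b
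&\leq\Big(\frac{3hn}{s}\Big)^s\Big(\frac{3s}{n}\Big)^{5s/4}\\
&\leq\big(12h\,n^{-1/16}\big)^s.
\end{align*}
The sum over $s\geq 1$ tends to zero, which proves the claim.

Assume that both events hold and that $Y>0$. Let $U$ be a set of $Y$ vertices whose deletion leaves a $k$-colorable graph. As long as two adjacent vertices outside $U$ both have neighbors in $U$, add them to $U$. Each step adds two vertices and at least three edges. After $3Y$ steps, the set would have $7Y\leq n^{3/4}$ vertices and at least $9Y>35Y/4$ edges, contrary to the claim. The process therefore stops earlier, and the set $I$ of outside neighbors of the final $U$ is independent.

By the claim, every nonempty subgraph on $U$ has a vertex of degree at most two. So $U$ can be colored with three colors, and hence with $k$. Give $I$ one new color, and keep the original $k$-coloring on all remaining vertices. No edge joins those vertices to $U$, so this is a proper $(k+1)$-coloring.
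\end{IEEEproof}

\end{document}
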